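\documentclass[graybox]{svmult}

\usepackage{amsmath}
\usepackage{newtxtext}
\usepackage{newtxmath}
\usepackage{url}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title*{From the Bloch sphere to arbitrary lattices: the most negative Gottesman-Kitaev-Preskill states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The most negative GKP states}
\institute{}
\maketitle

\abstract{In this work, we study how negative the Wigner function of a Gottesman-Kitaev-Preskill (GKP) encoded state can be, for any lattice and any number of modes. We show that the negativity per cell of a code of dimension $D$, relative to that of stabilizer states, is at most $[1+(D-1)\sqrt{D+1}]/D$. Exactly three types of code reach this value: one qubit, one qutrit and three qubits. In odd dimensions the result is a bound on the mana, and it implies that the standard bound $\frac12\log D$ is never attained. We also find the exact maximum $\frac12+\sqrt2$ for the GKP ququart. Finally, we use the ternary Golay code to construct arbitrarily large qutrit states with negativity above $0.9\sqrt D$, to be compared with $0.798\sqrt D$ for Haar-random states.}

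\section{Introduction}
\label{sec:intro}
A quantum computer can only outperform a classical one if it uses resources that defeat efficient simulation. For discrete variables (DV), Clifford circuits acting on stabilizer states are classically simulatable~\cite{gottesman1998}, and universality is recovered by supplying non-stabilizer, or magic, states~\cite{bravyi2005}. For continuous variables (CV), the corresponding necessary resource is the negativity of the Wigner function~\cite{mari2012}, which is quantified by the Wigner logarithmic negativity (WLN)~\cite{kenfack2004,albarelli2018}. In odd dimensions, the discrete counterpart of the WLN is the mana~\cite{veitch2014}.

The Gottesman-Kitaev-Preskill (GKP) code~\cite{gottesman2001} relates these two settings. Garc\'ia-\'Alvarez, Ferraro and Ferrini~\cite{garcia2019} computed the WLN per unit cell of an encoded qubit, and found that it is smallest for stabilizer states and largest for $T$-type magic states. The negativity of GKP qubits was evaluated independently in Ref.~\cite{yamasaki2020}. The same quantity was later identified with the $\ell_1$ norm of the Pauli coefficients for several qubits~\cite{hahn2022}, and extended to qudits, where it reproduces the mana in odd dimensions~\cite{hahn2025}. GKP qutrits and ququarts have also been realized in the laboratory~\cite{brock2024}.

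Among pure states, stabilizer states minimize the negativity in every dimension~\cite{hahn2025}. Much less is known about the maximum. For a system of dimension $D$, the general upper bound on the relative negativity is $\sqrt D$, which follows from purity alone~\cite{white2020}. Whether this bound is optimal was raised in Ref.~\cite{goto2022}, and its saturation in odd prime dimensions is posed as an open question in Ref.~\cite{zhang2025}. The maximum is $5/3$ for a qutrit~\cite{veitch2014,jain2020}, and only a numerical value is available for a ququint~\cite{jain2020}. For many qutrits, the best lower bound that we know of is the Haar average, which behaves as $\sqrt{2D/\pi}$~\cite{white2020}.

The situation is simpler for the characteristic function. Its $\ell_1$ norm and its R\'enyi entropies are largest for fiducial states of symmetric informationally complete (SIC) measurements, whenever these exist~\cite{feng2022,cuffaro2024}. For qubits, the Wigner coefficients of a GKP state coincide with the characteristic function up to signs, so these results apply. For qubit systems it is also known that fiducials exist only for one and three qubits~\cite{godsil2009}. For all other codes the two functions differ. In particular, the characteristic function always takes the value one at the origin, and the bounds rely on this fact, whereas the Wigner function need not have any large coefficient.

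In this manuscript, we extend the extremal result of Ref.~\cite{garcia2019} to every GKP code. In section~\ref{sec:GKP}, we fix the notation for qudit codes, and in section~\ref{sec:wigner} we recall their Wigner function. In section~\ref{sec:bound}, we prove an upper bound on the negativity that improves on $\sqrt D$ in every dimension, and we determine all codes that saturate it. In section~\ref{sec:ququart}, we find the exact maximum for the ququart, the first single-mode code that does not. In section~\ref{sec:qutrits}, we raise the lower bound for many qutrits. Section~\ref{sec:conclusions} contains our conclusions and the questions that remain open.

\section{GKP encoding of qudit states}
\label{sec:GKP}
The ideal square GKP code stores a qudit of dimension $d$ in one mode, with codewords
\begin{equation}
 \label{eq:codewords}
 |j\rangle=\sum_{s=-\infty}^{\infty}|q=\alpha(j+ds)\rangle ,\qquad \alpha=\sqrt{2\pi/d},\qquad j\in\Z_d .
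\end{equation}
On the code space we use the shift, clock and parity operators
\begin{equation}
 X|j\rangle=|j+1\rangle,\qquad Z|j\rangle=e^{2\pi ij/d}|j\rangle,\qquad R|j\rangle=|-j\rangle .
\end{equation}

Any GKP code on $n$ modes with a stabilizer lattice of full rank is mapped by a Gaussian unitary to a product of square codes of dimensions $d_1,\dots,d_n\geq1$~\cite{gottesman2001,conrad2022}. Gaussian unitaries act on the Wigner function as volume-preserving affine maps, so it suffices to consider such products. We call
\begin{equation}
 G=\Z_{d_1}\times\dots\times\Z_{d_n}
\end{equation}
the type of the code. Its logical dimension is $D=|G|$, and we assume $D\geq2$.

The logical Pauli operators are $P_u=\bigotimes_k X^{l_k}Z^{m_k}$, with $u=(l,m)\in G\times G$, and $R$ will also denote the product of the single-mode parities. They satisfy
\begin{equation}
 \label{eq:pauli}
 \tr(P_u^\dagger P_v)=D\,\delta_{uv},\qquad P_zP_uP_z^\dagger=\gamma(z,u)P_u,\qquad RP_uR=P_{-u},
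\end{equation}
where the functions $\gamma(\cdot,u)$ are the $D^2$ distinct characters of $G\times G$. The characteristic function of a state is $\chi(u)=\tr(\rho P_u)$. A pure state is a SIC fiducial if $|\chi(u)|=1/\sqrt{D+1}$ for all $u\neq0$~\cite{renes2004}.

\section{Phase space Wigner representation of GKP encoded qudits}
\label{sec:wigner}
The Wigner function of an encoded qudit is a lattice of delta functions~\cite{gottesman2001,hahn2025},
\begin{equation}
 \label{eq:wigner}
 W(q,p)=\frac{\alpha}{4\pi}\sum_{l,m\in\Z}\tr(\rho\,O_{lm})\,\delta\left(q-\tfrac{\alpha l}{2}\right)\delta\left(p-\tfrac{\alpha m}{2}\right),
\end{equation}
where
\begin{equation}
 \label{eq:O}
 O_{lm}|j\rangle=e^{i\pi m(l-2j)/d}\,|l-j\rangle,\qquad\text{that is,}\qquad O_{lm}=e^{i\pi lm/d}X^lZ^mR .
\end{equation}
A derivation is included in appendix~1. The operators $O_{lm}$ are Hermitian and unitary, and they change at most by a sign when $l$ or $m$ is shifted by $d$. For several modes we write $O_z=\bigotimes_kO_{l_km_k}$, with $0\leq l_k,m_k<d_k$. Since $O_z$ is a phase times $P_zR$, these $D^2$ operators form an orthogonal basis, and
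\begin{equation}
 \label{eq:expansion}
 \rho=\frac1D\sum_z\tr(\rho\,O_z)\,O_z .
\end{equation}

We normalize the WLN per cell by the integral of $W$ over the same cell. As shown in appendix~1, this gives
\begin{equation}
 \label{eq:N}
 \mathcal W_{\rm cell}=\log_2\frac{\int_{\rm cell}|W|}{\int_{\rm cell}W}=n+\log_2\Neg(\rho),\qquad
 \Neg(\rho)=\frac1D\sum_z s_z,\qquad s_z=|\tr(\rho\,O_z)| .
\end{equation}
Pure stabilizer states have $\Neg=1$~\cite{hahn2025}. The term $n$ is thus the negativity intrinsic to the encoding, and we refer to $\Neg$ simply as the negativity. For one qubit, the $O_z$ are the identity and the Pauli matrices, and $2\Neg$ is the quantity tabulated in Ref.~\cite{garcia2019}. For odd $D$, the $O_z$ are the phase-point operators up to signs, and $\log\Neg$ is the mana.

The negativity is convex, and it is multiplicative on product states. Its maximum $\Neg_{\max}(G)$ depends only on the isomorphism class of $G$. Indeed, $\pm O_z$ are the only Hermitian unitary multiples of $P_zR$, and an isomorphism relabels the basis while preserving the shifts, the characters and the parity. For a pure state, Eq.~(\ref{eq:expansion}) gives
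\begin{equation}
 \label{eq:second}
 \sum_zs_z^2=D ,
\end{equation}
and the Cauchy-Schwarz inequality yields the known bound $\Neg\leq\sqrt D$.

\section{Maximum negativity of the Wigner function for GKP encoded states}
\label{sec:bound}
Our main result is that every state of every GKP code satisfies
\begin{equation}
 \label{eq:bound}
 \Neg(\rho)\leq B(D)=\frac{1+(D-1)\sqrt{D+1}}{D},
\end{equation}
and that
\begin{equation}
 \label{eq:classification}
 \Neg_{\max}(G)=B(D)\quad\text{if and only if}\quad G\cong\Z_2,\ \Z_3\ \text{ or }\ \Z_2^3 .
\end{equation}
The states that reach $B(D)$ are precisely the SIC fiducials that are eigenvectors of one of the operators $O_z$.

By convexity, it is enough to prove Eq.~(\ref{eq:bound}) for a pure state $\rho=|\psi\rangle\langle\psi|$. We first show that its Wigner function cannot be flat, by relating its fourth moment to that of the characteristic function. This relation is a known property of pure states, see for instance Ref.~\cite{saraceno2017}, and we derive it for general $G$. Let $\rho'=R\rho R$. Expanding $\rho'$ in Pauli operators and using Eq.~(\ref{eq:pauli}), we have
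\begin{equation}
 s_z^2=\tr\left(\rho P_z\rho'P_z^\dagger\right)=\frac1D\sum_u\gamma(z,u)\,\tr(P_u^\dagger\rho')\,\chi(u),
\end{equation}
where $|\tr(P_u^\dagger\rho')|=|\chi(u)|$. The orthogonality of characters then gives $\sum_zs_z^4=\sum_u|\chi(u)|^4$. Since $\chi(0)=1$ and $\sum_u|\chi(u)|^2=D$, the Cauchy-Schwarz inequality implies
\begin{equation}
 \label{eq:fourth}
 \sum_zs_z^4\geq1+\frac{(D-1)^2}{D^2-1}=\frac{2D}{D+1}.
\end{equation}

We now turn this into a bound on the first moment by means of an interpolating polynomial, as is customary in linear programming bounds~\cite{cohn2007}. Let $t=1/\sqrt{D+1}$ and
\begin{align}
 \label{eq:poly}
 f(s)&=(s-t)^2(1-s)(s+1+2t)\nonumber\\
 &=t^2(1+2t)-2t(1+t)^2\,s+(1+2t+3t^2)\,s^2-s^4 .
\end{align}
This polynomial has no cubic term. It is non-negative on $[0,1]$, where it vanishes only at $s=t$ and $s=1$. Consider the reference list made of one entry equal to $1$ and $D^2-1$ entries equal to $t$. The sums of its first, second and fourth powers are $DB(D)$, $D$ and $2D/(D+1)$, and $f$ vanishes on it. We sum Eq.~(\ref{eq:poly}) over the $D^2$ numbers $s_z\in[0,1]$, and subtract the same sum over the reference list. The constant and quadratic terms cancel by Eq.~(\ref{eq:second}), and we obtain the exact identity
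\begin{equation}
 \label{eq:deficit}
 2Dt(1+t)^2\,\big[B(D)-\Neg(\rho)\big]=\Big[\sum_zs_z^4-\frac{2D}{D+1}\Big]+\sum_zf(s_z).
\end{equation}
Both terms on the right are non-negative, which proves Eq.~(\ref{eq:bound}).

Equality requires $s_z\in\{t,1\}$ for all $z$, and Eq.~(\ref{eq:second}) then leaves exactly one entry equal to $1$. Hence, a pure state has $\Neg=B(D)$ if and only if there is a point $z_0$ such that
\begin{equation}
 \label{eq:pattern}
 s_{z_0}=1,\qquad s_z=\frac{1}{\sqrt{D+1}}\quad\text{for all }z\neq z_0 .
\end{equation}
The first condition says that $|\psi\rangle$ is an eigenvector of $O_{z_0}$. Given this, the second is the SIC condition, because $O_z$ is a phase times $P_{z-z_0}O_{z_0}$. By Eq.~(\ref{eq:expansion}), only finitely many states obey Eq.~(\ref{eq:pattern}). No mixed state can therefore saturate the bound, since every vector in its support would have to do so.

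For the three types in Eq.~(\ref{eq:classification}), the following well-known fiducials are eigenvectors of $O_0=R$:
\begin{align}
 \label{eq:examples}
 &\Z_2:\qquad |T\rangle\langle T|=\tfrac12\Big[I+\tfrac{1}{\sqrt3}(\sigma_x+\sigma_y+\sigma_z)\Big],\nonumber\\
 &\Z_3:\qquad |{\rm S}\rangle=\tfrac{1}{\sqrt2}\big(|1\rangle-|2\rangle\big),\nonumber\\
 &\Z_2^3:\qquad |{\rm Hog}\rangle=\tfrac{1}{\sqrt{12}}\Big[(-1+2i)|000\rangle+\sum_{x\neq000}|x\rangle\Big].
\end{align}
These are the $T$ state~\cite{bravyi2005}, the strange state~\cite{veitch2014} and the Hoggar state~\cite{hoggar1998,jedwab2014}. For any other $G$, Eq.~(\ref{eq:pattern}) has no solution. The reason is arithmetic: the density matrix would have entries in a cyclotomic field, and suitable Galois automorphisms would fail to preserve its rank. The complete proof is given in appendix~2. Since the set of states is compact, Eq.~(\ref{eq:classification}) follows.

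For $D=2$ we recover the maximum found in Ref.~\cite{garcia2019}, and for $D=3$ that of Refs.~\cite{veitch2014,jain2020}. Moreover, $B(D)<\sqrt D$ for every $D\geq2$, since the reference list is not constant. The mana therefore never equals $\frac12\log D$. This answers the question of Ref.~\cite{zhang2025} in the negative, and it also excludes the saturation reported there for $D=3$ and $D=5$.

\section{Maximum negativity of the GKP ququart}
\label{sec:ququart}
The first single-mode code that does not reach $B(D)$ is the ququart. Its maximum is
\begin{equation}
 \label{eq:ququart}
 \Neg_{\max}(\Z_4)=\tfrac12+\sqrt2 .
\end{equation}
To describe a maximizer, we introduce the basis
\begin{equation}
 \label{eq:basis}
 |e_0\rangle,|e_1\rangle=\tfrac{1}{\sqrt2}\big(|0\rangle\pm|2\rangle\big),\qquad
 |e_2\rangle,|e_3\rangle=\tfrac{1}{\sqrt2}\big(|1\rangle\pm|3\rangle\big),
\end{equation}
and consider the state
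\begin{equation}
 \label{eq:Qstate}
 |Q\rangle=\tfrac{1}{\sqrt3}\big(|e_0\rangle+e^{i\pi/4}|e_1\rangle+e^{i\pi/4}|e_2\rangle\big).
\end{equation}
One of its coefficients $s_z$ equals $1$, three equal $1/3$, and the remaining twelve equal $\sqrt2/3$, so that $4\Neg=2+4\sqrt2$. In appendix~3, we list the sixteen operators $O_{lm}$ and prove that no state does better. Table~\ref{tab:max} compares the exact maxima with the two upper bounds.

\begin{table}[!ht]
 \caption{Upper bounds and exact maxima of the negativity $\Neg$ of GKP encoded states.}
 \label{tab:max}
 \centering
 {\setlength{\tabcolsep}{0.8em}\def\arraystretch{1.4}
 \begin{tabular}{|l|c|c|c|c|c|}
  \hline
  Code & $G$ & $\sqrt D$ & $B(D)$ & $\Neg_{\max}$ & Maximizer\\ \hline
  Qubit & $\Z_2$ & $1.414$ & $1.366$ & $(1+\sqrt3)/2\approx1.366$ & $|T\rangle$\\ \hline
  Qutrit & $\Z_3$ & $1.732$ & $1.667$ & $5/3\approx1.667$ & $|{\rm S}\rangle$\\ \hline
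  Ququart & $\Z_4$ & $2$ & $1.927$ & $1/2+\sqrt2\approx1.914$ & $|Q\rangle$\\ \hline
  Three qubits & $\Z_2^3$ & $2.828$ & $2.75$ & $11/4$ & $|{\rm Hog}\rangle$\\ \hline
 \end{tabular}}
\end{table}

\section{Highly negative states of many GKP qutrits}
\label{sec:qutrits}
Products of maximizers are far from optimal in large systems, since $(5/3)^n$ is exponentially smaller than $3^{n/2}$. Haar-random states come within a factor $\sqrt{2/\pi}\approx0.798$ of the upper bound~\cite{white2020}. We now show that explicit states do better by a constant factor. For $D=3^n$,
\begin{equation}
 \label{eq:qutritbound}
 \Neg_{\max}(\Z_3^n)>\left\{\begin{array}{ll}
  0.902\,\sqrt D\quad&\text{for odd }n\geq9,\\[2pt]
  0.868\,\sqrt D&\text{for even }n\geq10 .
 \end{array}\right.
\end{equation}
The idea is to superpose stabilizer states in such a way that almost every point of phase space receives the interference of a single pair.

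Let $\omega=e^{2\pi i/3}$. Replacing $m$ by $2m$ in Eq.~(\ref{eq:O}) only permutes the operators and changes signs, so we may compute $\Neg$ with
\begin{equation}
 A_{lm}|j\rangle=\omega^{m\cdot(l-2j)}|l-j\rangle,\qquad l,m,j\in\F_3^n .
\end{equation}

The first ingredient is the ternary Golay code. It is perfect~\cite{macwilliams1977}, which means that the columns $h_1,\dots,h_{11}\in\F_3^5$ of its parity-check matrix represent each vector of $\F_3^5$ in exactly one way as a linear combination with at most two non-zero coefficients. Consequently, each of the $242$ non-zero vectors is the sum of exactly one unordered pair of distinct elements of
\begin{equation}
 S=\{0,\pm h_1,\dots,\pm h_{11}\},\qquad|S|=23 .
\end{equation}

The second ingredient is a family of mutually unbiased stabilizer states~\cite{wootters1989}. Let $k\geq4$ be even, identify $\F_3^k$ with the field $\F_{3^k}$, and choose distinct elements $a_x\in\F_{3^k}$ for $x\in S$. With ${\rm Tr}$ the field trace to $\F_3$, we set
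\begin{equation}
 |\varphi_x\rangle=3^{-k/2}\sum_y\omega^{{\rm Tr}(a_xy^2)}|y\rangle .
\end{equation}
For any phase-space point $z$ of these $k$ qutrits, $\langle\varphi_{x'}|A_z|\varphi_x\rangle$ equals $3^{-k}\sum_y\omega^{g(y)}$, where $g$ is a polynomial of degree at most two with quadratic part ${\rm Tr}[(a_x-a_{x'})y^2]$. If $x=x'$, then $g$ is affine and the matrix element has modulus $0$ or $1$. If $x\neq x'$, the quadratic part is non-degenerate. We diagonalize it, complete the squares and use $\sum_{y\in\F_3}\omega^{\pm y^2}=\pm i\sqrt3$. Since $k$ is even,
\begin{equation}
 \label{eq:gauss}
 \langle\varphi_{x'}|A_z|\varphi_x\rangle=\pm3^{-k/2}\omega^{c}\qquad\text{for some integer }c .
\end{equation}

We combine both ingredients in the state of $n=5+k$ qutrits
\begin{equation}
 |\Psi\rangle=\frac{1}{\sqrt{23}}\sum_{x\in S}|x\rangle\otimes|\varphi_x\rangle ,
\end{equation}
for which
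\begin{equation}
 \label{eq:golayW}
 23\,\langle\Psi|A_{lm}\otimes A_z|\Psi\rangle=\sum_{\substack{x,x'\in S\\x+x'=l}}\omega^{m\cdot(x'-x)}\langle\varphi_{x'}|A_z|\varphi_x\rangle .
\end{equation}
We fix $l$ and $z$, and average the modulus of Eq.~(\ref{eq:golayW}) over $m\in\F_3^5$.

For $l\neq0$, the sum consists of two complex conjugate terms from the unique pair $x\neq x'$, and at most one term with $x=x'$. If the latter is absent or zero, Eq.~(\ref{eq:gauss}) shows that the modulus takes the values $3^{-k/2}\times(2,1,1)$ equally often, with average $\frac43\,3^{-k/2}$. Otherwise, the sum itself averages to a number of modulus one, and the average modulus is at least $1>\frac43\,3^{-k/2}$. For $l=0$, the terms are multiples of distinct characters of $m$. The average modulus is then at least the modulus of any one coefficient, and the term $x=h_1$ gives $3^{-k/2}$.

Summing over the $3^5$ values of $m$, the $3^{2k}$ values of $z$ and all $l$, we find
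\begin{equation}
 \Neg(\Psi)\geq\frac{3^5\,3^{2k}}{3^{5+k}}\;\frac{3^{-k/2}}{23}\Big(242\cdot\frac43+1\Big)=\frac{971}{69}\,3^{(n-5)/2}.
\end{equation}
This is the first line of Eq.~(\ref{eq:qutritbound}), as $971/(69\cdot3^{5/2})=0.9027\ldots$ Appending one strange state multiplies the ratio $\Neg/\sqrt D$ by $5/(3\sqrt3)$ and gives $0.8686\ldots$, which is the second line.

\section{Conclusions}
\label{sec:conclusions}
We have bounded the Wigner negativity per cell of all GKP codes by a single function of the logical dimension, and identified all the codes for which this bound is the maximum. The extremal role of the $T$ state in Ref.~\cite{garcia2019} turns out to be one of only three instances of the same phenomenon, the other two being the qutrit and the three-qubit codes. We have also solved the ququart exactly. For $n\geq9$ qutrits, our results determine the maximal mana to within $0.15$ bits for odd $n$ and $0.21$ bits for even $n$, and they show that random states are not asymptotically optimal.

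Since $B(D)=\sqrt D-1/(2\sqrt D)+O(1/D)$, the new upper bound leaves the leading constant unchanged. We have not determined whether $\Neg_{\max}/\sqrt D$ tends to one for odd $D$. The ququint also remains open: its numerically observed maximum is $2.113$~\cite{jain2020}, while we prove that it lies strictly below $B(5)\approx2.160$.

\section*{Appendix 1}
Here we derive Eqs.~(\ref{eq:wigner}) and~(\ref{eq:N}). By linearity, it suffices to consider a pure state. Its wavefunction is $\Psi(q)=\sum_{k\in\Z}\psi_k\,\delta(q-\alpha k)$, with $\psi_{k+d}=\psi_k$. Then
\begin{align}
 W(q,p)&=\frac{1}{2\pi}\int dx\,e^{ipx}\,\Psi\left(q+\tfrac x2\right)^*\Psi\left(q-\tfrac x2\right)\nonumber\\
 &=\frac{1}{2\pi}\sum_{l\in\Z}\delta\left(q-\tfrac{\alpha l}{2}\right)\sum_{k\in\Z}\psi_{l-k}^*\psi_k\,e^{ip\alpha(l-2k)} .
\end{align}
We write $k=j+ds$ with $0\leq j<d$. Since $\alpha^2d=2\pi$, Poisson summation gives
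\begin{equation}
 \sum_se^{-2ip\alpha ds}=\frac\alpha2\sum_m\delta\left(p-\tfrac{\alpha m}{2}\right).
\end{equation}
The peak $(l,m)$ thus has weight $\frac{\alpha}{4\pi}\sum_j\psi_{l-j}^*\psi_j\,e^{i\pi m(l-2j)/d}$, which is Eq.~(\ref{eq:wigner}).

The cell $[0,\alpha d)^2$ contains the peaks $0\leq l,m<2d$. Because $O_{l+d,m}=(-1)^mO_{lm}$ and $O_{l,m+d}=(-1)^lO_{lm}$, each value $s_z$ appears four times. In addition, summing Eq.~(\ref{eq:O}) over $m$ enforces $l=2j$ modulo $2d$, so that $\sum_{l,m=0}^{2d-1}O_{lm}=2d\,I$. Applying both facts to each mode, we obtain
\begin{equation}
 \frac{\int_{\rm cell}|W|}{\int_{\rm cell}W}=\frac{4^n\sum_zs_z}{2^nD}=2^n\Neg(\rho).
\end{equation}

\section*{Appendix 2}
We prove that Eq.~(\ref{eq:pattern}) forces $G\cong\Z_2$, $\Z_3$ or $\Z_2^3$. The observation that $D+1$ must be a square is due to Godsil and Roy in the case of qubits~\cite{godsil2009}, and Galois conjugation is an established tool in the study of SICs~\cite{appleby2013}.

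As only the isomorphism class of $G$ matters, we take every $d_k$ to be a prime power. Let $L$ be the least common multiple of the odd $d_k$ and of twice the even $d_k$, and let $K=\Q(e^{2\pi i/L})$. All the entries of the matrices $O_z$ lie in $K$. Suppose that a pure state $\rho=|\psi\rangle\langle\psi|$ satisfies Eq.~(\ref{eq:pattern}), and set $r=\sqrt{D+1}$. By Eq.~(\ref{eq:expansion}), the matrix
\begin{equation}
 \Lambda=rD\rho=\sum_z\varepsilon_zO_z,\qquad\varepsilon_{z_0}=\pm r,\qquad\varepsilon_z=\pm1\quad(z\neq z_0),
\end{equation}
has rank one. A field automorphism applied entry by entry preserves the rank, and we use this fact three times.

\paragraph{Either $D=2$ or $r$ is an integer.}
If $r\notin K$, there is an automorphism $\sigma$ of $K(r)$ that fixes $K$ and sends $r$ to $-r$. Then $\Lambda-\sigma(\Lambda)=\pm2rO_{z_0}$ is invertible and has rank at most two, so $D=2$. We may therefore assume $r\in K$. If $D+1$ were not a square, some prime would divide it to an odd power. This prime would ramify in $\Q(r)$, and hence in $K$. However, only primes dividing $L$ ramify in $K$~\cite{washington1997}, and all of them divide $D$. Thus $r$ is an integer, and so are all the $\varepsilon_z$.

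\paragraph{$D$ is a prime power.}
Suppose that it is not, and let $p$ be a prime factor of $D$. Let subsystem $1$ consist of the modes whose dimension is a power of $p$, and subsystem $2$ of the rest. Both have dimension larger than one. By the Chinese remainder theorem, there is an automorphism $\sigma$ of $K$ that fixes the roots of unity of $p$-power order and inverts those of order prime to $p$. It fixes the operators $O_a$ of subsystem $1$. It conjugates the entries of the operators $O_b$ of subsystem $2$, which amounts to transposing them, as they are Hermitian. Therefore
\begin{equation}
 \sigma(\Lambda)=\sum_{a,b}\varepsilon_{(a,b)}\,O_a\otimes O_b^{\mathsf T}
\end{equation}
is the partial transpose of $\Lambda$. The partial transpose of a pure state of Schmidt rank $\kappa$ has rank $\kappa^2$. Hence $|\psi\rangle$ is a product state, and $s_{(a,b)}=s_as_b$. Writing $z_0=(a_0,b_0)$ and choosing $a\neq a_0$ and $b\neq b_0$, we get
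\begin{equation}
 t=s_{(a_0,b_0)}\,s_{(a,b)}=s_{(a_0,b)}\,s_{(a,b_0)}=t^2,
\end{equation}
which is false.

It follows that $r-1$ and $r+1$ are powers of the same prime. Since they differ by two, either $r=2$ and $G\cong\Z_3$, or $r=3$ and $D=8$.

\paragraph{The types $\Z_8$ and $\Z_4\times\Z_2$ do not occur.}
Let $d\in\{8,4\}$ be the dimension of the first mode, and let $(l,m)$ be the corresponding components of $z$. Here $K=\Q(\zeta)$ with $\zeta=e^{i\pi/d}$, and we take the automorphism $\sigma(\zeta)=-\zeta$. It fixes $\zeta^2$, and hence $i$ and the Pauli matrices of the qubit. By Eq.~(\ref{eq:O}),
\begin{equation}
 \sigma(O_z)=(-1)^{lm}O_z .
\end{equation}
The involutions $Z^{d/2}$ and $X^{d/2}$ of the first mode commute, because $4$ divides $d$. Conjugation by them multiplies $O_z$ by $(-1)^l$ and $(-1)^m$, respectively. If $\Pi_a$, $a\in\Z_2^2$, are their joint eigenprojectors, then $\Pi_aO_z\Pi_b=0$ unless $a+b=(l,m)$ modulo two. Consequently, the blocks $\Pi_a\sigma(\Lambda)\Pi_b$ and $\Pi_a\Lambda\Pi_b$ are opposite if $a+b=(1,1)$, and equal otherwise.

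Since no $s_z$ vanishes, every non-zero element of $\Z_2^2$ is the sum of two labels on which $|\psi\rangle$ has support. There are thus at least three such labels $a,b,c$, and exactly one of $a+b$, $b+c$ and $c+a$ equals $(1,1)$. Any matrix $Y$ of rank one obeys
\begin{equation}
 \tr(\Pi_aY\Pi_bY\Pi_cY)=\tr(\Pi_aY)\,\tr(\Pi_bY)\,\tr(\Pi_cY).
\end{equation}
For $Y=\Lambda$ both sides are positive. For $Y=\sigma(\Lambda)$ the left side changes sign and the right side does not. This contradiction leaves $\Z_2^3$ as the only type with $D=8$, and completes the proof.

\section*{Appendix 3}
We prove the upper bound in Eq.~(\ref{eq:ququart}). Let $w=e^{i\pi/4}$ and
\begin{equation}
 E_{jk}(\gamma)=\gamma\,|e_k\rangle\langle e_j|+\gamma^*|e_j\rangle\langle e_k| .
\end{equation}
By Eqs.~(\ref{eq:O}) and~(\ref{eq:basis}), the operators $O_{22}$, $O_{20}$, $O_{02}$ and $O_{00}$ are $I-2|e_k\rangle\langle e_k|$, with $k=0,1,2,3$. The other twelve are
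\begin{align}
 \label{eq:rows}
 O_{01},O_{03}&=E_{01}(1)\pm E_{23}(i), & O_{23},O_{21}&=E_{23}(1)\pm E_{01}(i),\nonumber\\
 O_{10},O_{30}&=E_{02}(1)\pm E_{13}(1), & O_{12},O_{32}&=E_{13}(i)\pm E_{02}(i),\nonumber\\
 O_{11},O_{33}&=E_{12}(w)\pm E_{03}(w), & O_{13},O_{31}&=E_{12}(iw)\pm E_{03}(iw).
\end{align}
The values of $s_z$ quoted for $|Q\rangle$ can be read from this list.

For a given pure state we have $4\Neg=\langle\psi|M|\psi\rangle$, where $M=\sum_z\pm O_z$ and each sign is that of the expectation value, taken positive if the latter vanishes. At most one of the numbers $1-2|\langle e_k|\psi\rangle|^2$ is negative. Hence
\begin{equation}
 M=2I+C\qquad\text{or}\qquad M=4|e_k\rangle\langle e_k|+C\quad\text{for some }k,
\end{equation}
where $C=\sum_{j<k}E_{jk}(\gamma_{jk})$ is a signed sum of the operators in Eq.~(\ref{eq:rows}). We have to show that the eigenvalues of $M$ are at most $x_0=2+4\sqrt2$.

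We regard the $\gamma_{jk}$ as weights on the edges of the complete graph with four vertices. Each row of Eq.~(\ref{eq:rows}) involves one pair of disjoint edges. A signed sum of $E+E'$ and $E-E'$ is $\pm2E$ or $\pm2E'$. A row is therefore either \emph{single}, with one weight of modulus $2\sqrt2$ and the other zero, or \emph{double}, with both weights of modulus $2$. In all cases $\sum|\gamma_{jk}|^2=24$. For double rows, Eq.~(\ref{eq:rows}) shows that
\begin{equation}
 \gamma_{01}\gamma_{23},\ \ \gamma_{01}\gamma_{23}^*,\ \ \gamma_{12}\gamma_{03}\in\mathbb R,\qquad\quad
 \gamma_{02}\gamma_{13},\ \ \gamma_{02}\gamma_{13}^*,\ \ \gamma_{12}\gamma_{03}^*\in i\mathbb R ,
\end{equation}
while for single rows these products vanish. The products of weights along the three cycles of length four are
\begin{equation}
 \label{eq:cycles}
 \gamma_{01}\gamma_{13}\gamma_{23}^*\gamma_{02}^*,\qquad
 \gamma_{01}\gamma_{12}\gamma_{23}\gamma_{03}^*,\qquad
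 \gamma_{02}\gamma_{12}^*\gamma_{13}\gamma_{03}^*,
\end{equation}
so all of them have zero real part. If $\nu$ is the number of double rows, it follows that
\begin{equation}
 \det(xI-C)=x^4-24x^2-c_3x+16\nu ,
\end{equation}
where $c_3$ is twice the sum of the real parts of the products along the four triangles.

Each triangle uses one edge from each row. For $\nu=0$ or $\nu=1$, at most one triangle contributes, and its product has modulus at most $16\sqrt2$. For $\nu=2$, two triangles contribute, with modulus $8\sqrt2$, and they share the single edge. For $\nu=3$, there are four triangles of modulus $8$, which we group in two pairs sharing an edge. If two triangles are oriented oppositely along their shared edge, their products multiply to a positive multiple of one of the cycles in Eq.~(\ref{eq:cycles}) or of its conjugate. Their real parts are then of the form $\pm\lambda\cos\theta$ and $\pm\lambda\sin\theta$, with $\lambda$ the common modulus, and add up to at most $\sqrt2\lambda$. Thus $c_3\leq32\sqrt2$ for every $\nu$. For $x>4\sqrt2$ we obtain
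\begin{equation}
 \det(xI-C)\geq x\big(x^3-24x-32\sqrt2\big)=x\big(x-4\sqrt2\big)\big(x+2\sqrt2\big)^2>0 .
\end{equation}
The eigenvalues of $C$ are therefore at most $4\sqrt2$, which settles the case $M=2I+C$.

Finally, let $M=4|e_k\rangle\langle e_k|+C$. Let $C'$ be the matrix obtained from $C$ by deleting the row and column $k$, and let $\mu\leq4\sqrt2$ be its largest eigenvalue. Let $\beta\in\{0,4,8,\dots,24\}$ be the sum of $|\gamma|^2$ over the three edges of $C'$. The deleted column has squared norm $24-\beta$. Taking the Schur complement, we see that $x_0I-M$ is positive semidefinite provided that $(x_0-4)(x_0-\mu)\geq24-\beta$. Since $(x_0-4)x_0=28$, this condition reads
\begin{equation}
 \label{eq:schur}
 \big(4\sqrt2-2\big)\,\mu\leq4+\beta .
\end{equation}
It holds for $\beta=0$, where $\mu=0$, and for $\beta=4$, where $\mu=2$. For $\beta\geq8$, we use that $C'$ is a traceless $3\times3$ matrix with $\tr C'^2=2\beta$, so that $\mu^2\leq4\beta/3$. Then
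\begin{equation}
 \big(4\sqrt2-2\big)^2\mu^2\leq\tfrac43\big(36-16\sqrt2\big)\beta<18\beta\leq(4+\beta)^2 ,
\end{equation}
which proves Eq.~(\ref{eq:schur}) and hence Eq.~(\ref{eq:ququart}).

\begin{thebibliography}{99}
\bibitem{gottesman1998} D. Gottesman, The Heisenberg representation of quantum computers, arXiv:quant-ph/9807006.
\bibitem{bravyi2005} S. Bravyi, A. Kitaev, Phys. Rev. A \textbf{71}, 022316 (2005).
\bibitem{mari2012} A. Mari, J. Eisert, Phys. Rev. Lett. \textbf{109}, 230503 (2012).
\bibitem{kenfack2004} A. Kenfack, K. \.Zyczkowski, J. Opt. B \textbf{6}, 396 (2004).
\bibitem{albarelli2018} F. Albarelli, M.G. Genoni, M.G.A. Paris, A. Ferraro, Phys. Rev. A \textbf{98}, 052350 (2018).
\bibitem{veitch2014} V. Veitch, S.A.H. Mousavian, D. Gottesman, J. Emerson, New J. Phys. \textbf{16}, 013009 (2014).
\bibitem{gottesman2001} D. Gottesman, A. Kitaev, J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
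\bibitem{garcia2019} L. Garc\'ia-\'Alvarez, A. Ferraro, G. Ferrini, From the Bloch sphere to phase space representations with the Gottesman-Kitaev-Preskill encoding, arXiv:1911.12346.
\bibitem{yamasaki2020} H. Yamasaki, T. Matsuura, M. Koashi, Phys. Rev. Research \textbf{2}, 023270 (2020).
\bibitem{hahn2022} O. Hahn, A. Ferraro, L. Hultquist, G. Ferrini, L. Garc\'ia-\'Alvarez, Phys. Rev. Lett. \textbf{128}, 210502 (2022).
\bibitem{hahn2025} O. Hahn, G. Ferrini, R. Takagi, Bridging magic and non-Gaussian resources via Gottesman-Kitaev-Preskill encoding, arXiv:2406.06418.
\bibitem{brock2024} B.L. Brock et al., Quantum error correction of qudits beyond break-even, arXiv:2409.15065.
\bibitem{white2020} C.D. White, J.H. Wilson, Mana in Haar-random states, arXiv:2011.13937.
\bibitem{goto2022} K. Goto, T. Nosaka, M. Nozaki, Chaos by magic, arXiv:2112.14593.
\bibitem{zhang2025} L. Zhang, H. Li, Mutual mana: converting local magic into correlations via discrete beamsplitters, arXiv:2511.08004.
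\bibitem{jain2020} A. Jain, S. Prakash, Qutrit and ququint magic states, arXiv:2003.07164.
\bibitem{feng2022} L. Feng, S. Luo, From stabilizer states to SIC-POVM fiducial states, Theor. Math. Phys. \textbf{213}, 1747 (2022).
\bibitem{cuffaro2024} G. Cuffaro, C.A. Fuchs, Quantum states with maximal magic, arXiv:2412.21083.
\bibitem{godsil2009} C. Godsil, A. Roy, Eur. J. Combin. \textbf{30}, 246 (2009).
\bibitem{conrad2022} J. Conrad, J. Eisert, F. Arzani, Quantum \textbf{6}, 648 (2022).
\bibitem{renes2004} J.M. Renes, R. Blume-Kohout, A.J. Scott, C.M. Caves, J. Math. Phys. \textbf{45}, 2171 (2004).
\bibitem{saraceno2017} M. Saraceno, L. Ermann, C. Cormick, Phase-space representations of SIC-POVM fiducial states, arXiv:1612.02351.
\bibitem{cohn2007} H. Cohn, A. Kumar, J. Amer. Math. Soc. \textbf{20}, 99 (2007).
\bibitem{hoggar1998} S.G. Hoggar, Geom. Dedicata \textbf{69}, 287 (1998).
\bibitem{jedwab2014} J. Jedwab, A. Wiebe, A simple construction of complex equiangular lines, arXiv:1408.2492.
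\bibitem{macwilliams1977} F.J. MacWilliams, N.J.A. Sloane, \emph{The Theory of Error-Correcting Codes} (North-Holland, 1977).
\bibitem{wootters1989} W.K. Wootters, B.D. Fields, Ann. Phys. \textbf{191}, 363 (1989).
\bibitem{appleby2013} D.M. Appleby, H. Yadsan-Appleby, G. Zauner, Quantum Inf. Comput. \textbf{13}, 672 (2013).
\bibitem{washington1997} L.C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd edn. (Springer, 1997).
\end{thebibliography}

\end{document}
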